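# Capture law for a chirped quantum parametric oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability of capture into parametric autoresonance is derived in closed form for a weakly anharmonic quantum oscillator. For a thermal initial state it is an error function, and the capture threshold is a Lambert function with no fitted constants. The threshold grows as the square root of the logarithm of the inverse initial fluctuations, so the logarithmic law used previously fails asymptotically. For an initial Fock state the capture curve has shoulders that no effective temperature can reproduce. The results are proved for the full rotating-wave Schrödinger equation and hold at arbitrarily late observation times.

*Introduction.-* A nonlinear oscillator can lock to a parametric modulation whose frequency is swept through twice the natural frequency, and then gain energy steadily. This parametric autoresonance (PAR) has been studied in plasmas, mechanical oscillators and Faraday waves [1–3]. Barth and Friedland [4] treated the quantum problem. At strong anharmonicity they found ladder climbing and derived its threshold from the Landau–Zener formula. At weak anharmonicity they found that zero-point fluctuations saturate the PAR threshold at low temperature. They described this threshold by a logarithmic law motivated by Ref. [1], with two coefficients fitted to simulations. The capture probability itself was computed numerically.

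Several ingredients of an analytic theory exist. For second-order planetary resonances, Xu and Lai [5] estimated that capture requires the linear gain exponent to exceed the logarithm of the inverse initial action. This suggests a square-root law, but gives neither constants nor a probability. Kiselev and Glebov [6] described classical capture by the Painlevé II equation at the *entrance* to the instability band. Haberman [7] used the same equation for slow passage through a subcritical pitchfork bifurcation. This letter shows that the threshold is set at the *exit* from the band, and derives the whole quantum capture curve from this fact.

*The model.-* Consider the Hamiltonian $p^2/2+(1+\varepsilon\cos\varphi)x^2/2+\beta x^4/4$ with $d\varphi/dt=2+\alpha t$. In the slow time $\tau=\sqrt\alpha\,t$, its rotating-wave form [4] is

$$
\hat H=\Gamma_{\hat n}+P_1(\hat a^2+\hat a^{\dagger2}),\qquad \Gamma_n=\tfrac n2\,[P_2(n+1)-\tau],\tag{1}
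$$

where $P_1=\varepsilon/(8\sqrt\alpha)$ and $P_2=3\beta/(4\sqrt\alpha)$. All results below concern Eq. (1), with infinitely many levels.

At $\tau=-\infty$ the state is diagonal, with populations $p_n$. It is either thermal, with $T_{\rm eff}=\frac12\coth(1/2T)$, or a fixed level $n_0$, in which case we set $T_{\rm eff}=\frac12$. The small parameter is

$$\nu=P_2T_{\rm eff}.$$

The resonant level is $n\approx\tau/(2P_2)$. We define the capture probability $P(\tau)$ as the population of the levels $n>\tau/(4P_2)$.

*Capture probability.-* Let

$$
X=\frac{e^{-4\pi P_1^2}}{\sqrt{16\pi P_1\nu}}.\tag{2}
$$

**Theorem.** *Fix $K>0$ and let $\nu\to0$. Uniformly for $0<P_1^2\le K\ln(1/\nu)$ and $\tau\ge100(P_1+1)$, a thermal state of any temperature gives*

$$P=\operatorname{erfc}X+o(1),\tag{3}$$

*and the level $n_0$ gives*

$$P=\int_{|q|>X}\psi_{n_0}(q)^2\,dq+o(1),\tag{4}$$

*where $\psi_n$ is the normalized Hermite function.*

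Thus the sweep measures one quadrature of the initial state, and captures the oscillator if its modulus exceeds a definite value. The range of $P_1$ extends from zero to any fixed multiple of the threshold.

By Eq. (4), the limiting curve has zero slope at each positive zero of $\psi_{n_0}$. For $n_0=2$ this shoulder lies at $X=1/\sqrt2$, $P\approx0.80$. No classical ensemble with random phase has such a quadrature distribution, since its quadrature density is positive throughout the interior of its support. A related sensitivity to the initial state was found in dissipative parametric oscillators with an injected bias [8].

*Quantum saturation.-* The threshold is defined by $P=\frac12$. In the thermal case this gives $X\to X_0=0.4769\ldots$, where $\operatorname{erfc}X_0=\frac12$. Solving Eq. (2) with the Lambert function $W_0$ gives

$$
16\pi\,(P_1^{\rm cr})^2=W_0\!\left(\frac{1}{16\pi X_0^4\,\nu^2}\right)+o(1),\qquad \frac1{16\pi X_0^4}\approx0.3845.\tag{5}
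$$

In particular, $\varepsilon_{\rm cr}\sim[(8\alpha/\pi)\ln(1/\nu)]^{1/2}$. Temperature enters only through $T_{\rm eff}$, which proves the saturation seen in Ref. [4]. The inverse slope of the limiting curve (3) at threshold is $\Delta P_1\approx2.33/(8\pi P_1+1/(2P_1))$.

The fit of Ref. [4] is $P_1^{\rm cr}=0.165-0.041\ln\nu$. (The arXiv version prints 0.41, but its coefficient $b=0.0033$ gives 0.041.) No law linear in $\ln\nu$ is compatible with Eq. (5) as $\nu\to0$. The local slope $-dP_1^{\rm cr}/d\ln\nu=P_1/(1+16\pi P_1^2)$ varies slowly, however, which explains why the fit works. For the ground state:

| $P_2$ | Eq. (5) | Fit [4] | Slope from Eq. (5) |
|---|---|---|---|
| 0.075 | 0.288 | 0.300 | 0.056 |
| 0.0035 | 0.435 | 0.425 | 0.041 |

The first row corresponds to $\varepsilon_{\rm cr}=0.0231$ at $\alpha=10^{-4}$. The Schrödinger simulation in Ref. [4] gave 0.0246 at $T=0.1$.

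*Classical-quantum correspondence.-* The proof needs three tools: an exact phase-space equation, control of the approach to resonance, and a proof that the outcome is permanent.

Put $\hbar=P_2$, $g=2P_1$ and $G=g+2$. The letters $C,c$ denote positive constants. By hypothesis $\hbar\le2\nu\le2e^{-cg^2}$, so $\hbar G^C\to0$ for every $C$.

Write $z=u+iv=\sqrt J e^{i\theta}$ for the variable corresponding to $\sqrt\hbar\,\hat a$. The classical Hamiltonian is $-E$, where $E=J(\tau/2-J/2-g\cos2\theta)$, and its flow is

$$
\dot u=(J-\tfrac\tau2-g)v,\qquad \dot v=-(J-\tfrac\tau2+g)u.\tag{6}
$$

A dot denotes the total derivative along this flow. In particular,

$$\dot E=J/2,\qquad \dot\theta=E/J-J/2.\tag{7}$$

Let $\langle f\rangle$ be the average of $f(z,\tau)$ over the Husimi distribution, which is a true probability distribution. On antinormally ordered symbols, left multiplication by $\hat a$ and $\hat a^\dagger$ acts as $\hbar^{-1/2}z$ and $\hbar^{-1/2}(\bar z-\hbar\partial_z)$. Inserting these rules in the commutator with Eq. (1) gives exactly

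$$
\frac{d\langle f\rangle}{d\tau}=\langle\dot f+\hbar\mathcal Qf\rangle,\qquad
\mathcal Q=iz\partial_z+\tfrac i2(z^2+g)\partial_z^2+\text{c.c.}\tag{8}
$$

**Lemma 1.** *For $L\ge G$, the density matrix satisfies $\|\rho(-L)-p_{\hat n}\|_1\le CG^3/L$.*

*Proof.* Let $\nabla p_n=p_{n+2}-p_n$, $p^{(0)}=p$, and $p^{(k)}_n=\nabla p^{(k-1)}_n/(\Gamma_{n+2k}-\Gamma_n)$. Define

$$\tilde\rho=p_{\hat n}+\sum_{k=1}^2P_1^k\big(\hat a^{\dagger2k}p^{(k)}_{\hat n}+\text{h.c.}\big).$$

The terms of order $P_1$ and $P_1^2$ cancel in the commutator, leaving

$$
[\hat H,\tilde\rho]=P_1^3\Big\{-\hat a^{\dagger6}\nabla p^{(2)}_{\hat n}+\hat a^{\dagger2}\big[(\hat n+4)(\hat n+3)p^{(2)}_{\hat n}-\hat n(\hat n-1)p^{(2)}_{\hat n-2}\big]\Big\}-\text{h.c.}
$$

For our initial states, $\sum_n(n+1)^j|\nabla^jp_n|\le C$ for $j\le3$. In the thermal case this is uniform in $T$, because $|\nabla^jp_n|\le(2/T_{\rm eff})^jp_n$.

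For $\tau<0$, the $j$th difference of each reciprocal gap is at most $C(n+1)^{-j}/|\tau|$. Therefore $\sum_n(n+1)^{k+j}|\nabla^jp_n^{(k)}|\le C|\tau|^{-k}$ for $k+j\le3$. A time derivative gains a further factor $1/|\tau|$.

Summing the moduli of the matrix elements gives $\|\tilde\rho-p_{\hat n}\|_1\le CG/|\tau|$ and $\|\partial_\tau\tilde\rho+i[\hat H,\tilde\rho]\|_1\le CG^3/\tau^2$. Integration proves the bound for any earlier starting time. It also proves that the limit of an infinitely early start exists. ∎

Next we construct two regions that classical orbits cannot leave. Let $J_s=\tau/2-g$ and $D=J-J_s$, so that

$$2E-J_s^2=4gv^2-D^2.\tag{9}$$

Let $\chi$ be a smooth nondecreasing function, equal to 0 below 1 and to 1 above 2.

For the *unlocked* region take $\tau>2g$ and $J<J_s$. There $E\ge J(J_s-J/2)$, so

$$\frac{d}{d\tau}\frac{E}{J_s^2}=\frac{JJ_s/2-E}{J_s^3}\le0 .$$

Set $b_u=1-\chi(8E/J_s^2)$ for $J<J_s$, and $b_u=0$ otherwise. This function is smooth, is supported in $J\le0.3J_s$, and satisfies $\dot b_u\ge0$.

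For the *captured* region take $g\ge1$ and $\tau\ge-2g$, and choose $\theta$ modulo $\pi$ in $(-\pi,0)$. Define

$$
\Lambda=\begin{cases}2E+\theta+(2g-\tau)\sqrt{2E},&\tau\le2g,\ E>0,\\ 2E+\theta-J_s^2,&\tau\ge2g.\end{cases}\tag{10}
$$

The term $\theta$ plays the role of the tilt in the effective potential of Ref. [3]. Equation (7) gives $2\dot E+\dot\theta=J/2+E/J\ge\sqrt{2E}$, so $\dot\Lambda\ge0$ for $\tau<2g$.

For $\tau>2g$ it gives $\dot\Lambda=2g\sin^2\theta$. If moreover $\Lambda>0$, Eq. (9) implies

$$|\sqrt J-\sqrt{\tau/2}|<\sqrt g,\qquad \Lambda\le4gv^2\le(\sqrt\tau+\sqrt{2g})^2\dot\Lambda.\tag{11}$$

Let $M=1/g$ for $\tau\le2g$, and $\dot M/M=(\sqrt\tau+\sqrt{2g})^{-2}$ afterwards, so that $M\asymp\tau/g^2$ there. Set $b_c=\chi(\Lambda/M)$, extended by zero where $\Lambda$ is undefined. Then $\dot b_c\ge0$.

The function $b_c$ is smooth in $z$ because its support avoids $v=0$. For $\tau\ge2g$ this follows from Eq. (11). For $\tau\le2g$ it follows from $2gv^2\ge E\ge cg^{-4}$ on the support.

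**Lemma 2.** *Uniformly for $\tau\ge100(P_1+1)$,*

$$1-P(\tau)\ge\langle b_u\rangle_{2g+1}-o(1),\qquad P(\tau)\ge\langle b_c\rangle_{\tau'}-o(1).$$

*The second bound holds for $g\ge1$ and any $\tau'\in[-2g,2g+1]$.*

*Proof.* Up to time $2g+1$, the support radius and the derivatives of $b_c$ are bounded by $G^C$. Equation (8) then shows that $\langle b_c\rangle$ decreases by at most $\hbar G^C$.

For later times we quantize $b=\sum_jb_j(J)e^{ij\theta}$ by

$$\langle m|{\rm Op}(b)|n\rangle=b_{n-m}\big(\hbar(m+n+1)/2\big).$$

After adding empty, uncoupled levels $n<0$, this is Weyl quantization on the cylinder. We use three standard facts [9] for symbols with bounded derivatives and effective Planck constant $\hbar_e$:

- The operators are bounded.
- Commutators have the Moyal expansion in odd powers of $\hbar_e$.
- If $b\ge0$, then ${\rm Op}(b)\ge-C\hbar_e$ (the sharp Gårding inequality).

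The constants depend on finitely many derivatives, so here they are at most $G^C$.

The Husimi average of $b$ is the expectation of the operator with elements $\int b_{n-m}(\hbar t)\,t^{(m+n)/2}e^{-t}dt/\sqrt{m!n!}$. This gamma weight has mean and variance $(m+n)/2+1$, and mass $1-O((m-n)^2/(m+n+1))$. The coefficients $b_j$ decay rapidly in $j$. Summing over diagonals shows that, at $\tau=2g+1$, this operator is within $G^C\sqrt\hbar$ of ${\rm Op}(b)$.

Up to a scalar, $\hbar\hat H={\rm Op}(-E+r)$, with $r=g(\sqrt{J^2-\hbar^2/4}-J)\cos2\theta$. Both test functions are locally constant outside an annulus $\tau G^{-C}\le J\le2\tau$. By the decay of $b_j$, we may cut off $r$ near $J=0$ at a cost smaller than any power of $\hbar G^C/\tau$. What remains of $r$ contributes at most $G^C\hbar^2\tau^{-3/2}$ to $d\,{\rm Tr}[\rho\,{\rm Op}(b)]/d\tau$.

For $b_u$, use the variables $(\theta,J/\tau)$, with $\hbar_e=\hbar/\tau$. All derivatives of $b_u$ and $\tau\dot b_u$ are bounded by $G^C$. Only the drive $gJ\cos2\theta$ contributes beyond the Poisson bracket, and its contribution is $O(G^C\tau\hbar_e^3/\hbar)$. Gårding's inequality for $\dot b_u\ge0$ costs $G^C\hbar_e/\tau$. Both errors are at most $G^C\hbar\tau^{-2}$.

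For $b_c$, use $(\theta,D/\sqrt\tau)$, with $\hbar_e=\hbar/\sqrt\tau$. In the moving canonical variables $(\theta,D)$, the Hamiltonian on the support is $-\Lambda/2$, where

$$\Lambda=4g(D+J_s)\sin^2\theta-D^2+\theta .$$

Hence $\dot b_c=\partial_\tau b_c|_D$. On the support, the scaled derivatives of $\Lambda/\tau$, $b_c$ and $\tau\dot b_c$ are bounded by $G^C$.

The first Moyal correction is now of order $\hbar^2\tau^{-1/2}$, which is not integrable. We remove it by quantizing $b_c+\hbar^2B_2$. With $F(\Lambda)=\chi(\Lambda/M)$, take

$$
B_2=-\frac{F''}{8}\big(\Lambda_{\theta\theta}\Lambda_{DD}-\Lambda_{\theta D}^2\big)-\frac{F'''}{24}\big(\Lambda_{\theta\theta}\Lambda_D^2-2\Lambda_{\theta D}\Lambda_\theta\Lambda_D+\Lambda_{DD}\Lambda_\theta^2\big).
$$

This is the Wigner–Kirkwood term [10] in the symbol of $F({\rm Op}\,\Lambda)$. Consequently the Moyal bracket of $b_c+\hbar^2B_2$ with $\Lambda$ vanishes through order $\hbar^2$.

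Three errors remain. The next Moyal term is of order $\tau\hbar_e^5/\hbar$, the term $\hbar^2\partial_\tau B_2$ is of order $\hbar_e^2/\tau$, and the Gårding error is of order $\hbar_e/\tau$. All are at most $G^C\hbar\tau^{-3/2}$.

Thus each expectation decreases by at most $\hbar G^C$ over $2g+1\le\tau<\infty$. For $\tau\ge100(P_1+1)$, $b_u$ is supported in $J\le0.15\tau$, and by Eq. (11) $b_c$ is supported in $J\ge0.32\tau$. Each therefore lies below a smooth cutoff in $J/\tau$ supported on its own side of $J=\tau/4$. These cutoffs quantize to diagonal operators, so Gårding's inequality completes the proof. ∎

*The theory.-* We now prove the Theorem. Put

$$s=\sqrt{4\pi g\nu}\,e^{\pi g^2}=\frac1{\sqrt2X}.$$

It suffices to treat sequences of parameters along which $s\to s_\infty\in[0,\infty]$, and $g$ either stays bounded or tends to infinity. Let $\xi_0$ be distributed as $q/\sqrt{T_{\rm eff}}$, where $q$ is a quadrature of the initial state. In the thermal case $\xi_0$ is standard normal. Both Eqs. (3) and (4) amount to

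$$P\to{\rm Prob}(s_\infty|\xi_0|>1).\tag{12}$$

If $g$ is bounded, then $s_\infty=0$. Start from $p_{\hat n}$ at a fixed time $-L$. Since $\langle J\rangle\le C\nu$ initially and $d\langle J\rangle/d\tau\le2g\langle J\rangle$, we have $\langle b_u\rangle_{2g+1}\to1$. Lemma 2, followed by Lemma 1 with $L\to\infty$, gives $P\to0$.

From now on $g\to\infty$. By Lemma 1 we may start from $p_{\hat n}$ at $\tau=-g^4$.

*Step 1: linear solutions.* For $\tau\le2g$, let $\kappa=\sqrt{g^2-\tau^2/4}$ in the band $|\tau|<2g$, and $\kappa=0$ outside it. Define

$$
R=\sqrt{4\pi g\nu}\,\exp\!\int_{-2g}^\tau\!\kappa\,d\tau,\qquad m=\Big(\frac{2g+\tau}{2g-\tau}\Big)^{1/4},\qquad x=g^{1/3}(2g-\tau),
$$

where $m$ is used only inside the band. Note that $R(2g)=s$.

Drop $J$ from Eq. (6) and put $t=\tau/2g$. The functions $Y=u/\sqrt{1+t}$ and $Y=v/\sqrt{1-t}$ obey

$$Y_{tt}=\Big[4g^4(1-t^2)+\frac{3}{4(1\pm t)^2}\Big]Y,$$

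with the upper and lower sign respectively. Each equation has one simple turning point on the corresponding half-line, $t\ge-1+\delta$ or $t\le1-\delta$. Olver's uniform Airy approximations [11] therefore apply, with errors $O(g^{-2})$.

Take the Bi-type solution at each edge of the band and continue it in the direction in which it grows. At $t=0$ it matches the Ai-type solution of the opposite edge, and the $O(g^{-2})$ admixture decays from there on. We obtain real solutions $Re_+$ and $e_-/R$ for which

$$
e_\pm=(8\pi g)^{-1/2}\,(m,\mp m^{-1})\qquad(\tau\ge-(2-\delta)g,\ x\gg1),\tag{13}
$$

with relative error $O(x^{-3/2})$ in each component. The Airy asymptotics also give

$$
\det(e_+,e_-)=\frac{1+o(1)}{4\pi g},\qquad |e_\pm|\le Cg^{-1/6},\qquad |e_-(-g^4)|^2=\frac{1+o(1)}{2\pi g}.\tag{14}
$$

The last relation holds because the oscillation amplitude of Ai is twice the coefficient of its decaying exponential.

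Introduce coordinates by $z=R(\xi e_++\zeta e_-)$, and let $\varrho=\sqrt{\xi^2+\zeta^2}$. The linear flow conserves $\xi$ and $R^2\zeta$, so it does not increase $\varrho$. By Eq. (14),

$$|z|\le CR\varrho,\qquad |\nabla\xi|+|\nabla\zeta|\le Cg^{5/6}/R .$$

At $\tau=-g^4$ we have $|\nabla\xi|^2=(2+o(1))/\nu$. So the operator $\hat\xi$ is initially $(1+o(1))$ times a quadrature divided by $\sqrt{T_{\rm eff}}$.

*Step 2: quantum amplification.* If $s_\infty<\infty$, put $\tau_*=2g$. Otherwise fix $B\ge1$ and define $\tau_*$ by $R(\tau_*)=B$. In the latter case $\tau_*+2g\ge cg$, because $R(-2g)\le e^{-cg^2}$ and $\kappa\le g$.

Put $\tau_b=\tau_*-\sqrt g$. On $[\tau_b,\tau_*]$ we have $\kappa\asymp\sqrt{g(2g-\tau)}$. Hence $\int\kappa\,d\tau\ge cg^{5/4}$ over each half of this interval, and $R\le Ce^{-cg^{5/4}}$ up to its midpoint.

Let $N=e^g$, fix a real $\eta$, and set

$$f=1-\chi(\varrho/N),\qquad \Phi=\exp\big(i\eta\xi+\hbar\eta^2|\nabla\xi|^2/8\big).$$

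Here $\Phi$ is the antinormal symbol of $e^{i\eta\hat\xi}$, which the quadratic part of $\hat H$ conserves. So the corresponding part of Eq. (8), including the $\hbar g$ terms, annihilates $\Phi$. Since $\hbar/R^2\le C/g$, we have $|\Phi|\le e^{Cg^{2/3}}$.

Apply Eq. (8) to $f$ and to $f\Phi$ on $[-g^4,\tau_b]$. There are three kinds of terms.

- The Kerr terms are bounded by $e^{o(g)}N^3R^2\le e^{-cg^{5/4}}$.
- The $\hbar g$ terms in which a derivative falls on $f$ are bounded by $e^{o(g)}/N$.
- Linear transport of $f$ gives a nonnegative function $\sigma$ in the equation for $f$, and $\Phi\sigma$ in the equation for $f\Phi$.

Initially $1-\langle f\rangle\le\langle\varrho^2\rangle/N^2\le g^C/N^2$. The equation for $f$ therefore shows that both $1-\langle f\rangle_{\tau_b}$ and $\int\langle\sigma\rangle d\tau$ are at most $e^{o(g)}/N$. The equation for $f\Phi$ then shows that $\langle f\Phi\rangle$ changes by $o(1)$.

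At $\tau_b$ we have $\hbar|\nabla\xi|^2\to0$, because $R^2\ge\nu e^{cg^2}$. Thus the Husimi characteristic function of $\xi$ converges to that of $\xi_0$. In other words, at $\tau_b$ the variable $\xi$ converges in law to $\xi_0$, and $\varrho\le2N$ with probability tending to one.

*Step 3: reduction to orbits.* Let $\tau_e=\tau_*+1$. Let $b$ be $b_c$ at time $\tau_e$, or $b_u$ when $\tau_e=2g+1$. Transport $b$ backwards to $\tau_b$ by the classical flow.

For $|\tau|\le3g$ we have $7g^2-E\ge J^2/4$. By Eq. (7), $\sqrt{7g^2-E}$ changes at a rate at most $1/2$. The transported support therefore stays in $J\le Cg$.

There the derivatives of the vector field (6) are $O(g)$, so the first two derivatives of the transported function are at most $e^{Cg^{3/2}}$. Since $\hbar\le2e^{-cg^2}$, Eq. (8) shows that its average changes by $o(1)$. It remains to find the fate of classical orbits that start at $\tau_b$ with $|\zeta|\le2N$ and $\xi=\xi_b$ in a bounded set.

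By Eqs. (6) and (13), these orbits obey

$$\dot\xi=O(\mu\varrho^3),\qquad \dot\zeta=-2\kappa\zeta+O(\mu\varrho^3),\qquad \mu=R^2m^4/g\le Cx^{-3/2}\kappa R^2 .$$

In the first half of $[\tau_b,\tau_*]$ we have $\mu N^3\le e^{-cg^{5/4}}$. So $\xi$ changes by $o(1)$, and $\zeta$ contracts to $o(1)$. In the second half we use $\int\mu\,d\tau\le CR^2x^{-3/2}$ and a continuity argument to get

$$|\xi-\xi_b|+|\zeta|\le CR^2x^{-3/2}+o(1),\tag{15}$$

as long as $x$ is large and the right-hand side is small.

*Step 4: the case $s_\infty<\infty$.* Put $u=g^{-1/6}w$ and $v=\frac12g^{-5/6}y$. Equation (6) becomes

$$w_x=y+O(g^{-4/3}),\qquad y_x=xw+2w^3+O(g^{-4/3}),$$

uniformly on bounded sets. Every limit of our orbits therefore solves the Painlevé II equation $w_{xx}=xw+2w^3$.

For fixed $x>0$ we have $R\to s_\infty e^{-2x^{3/2}/3}$ and $m^4\sim4g^{4/3}/x$. Along any sequence with $\xi_b$ convergent, Eqs. (13) and (15) give

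$$w\sim\frac{k\,e^{-2x^{3/2}/3}}{2\sqrt\pi\,x^{1/4}}\sim k\,{\rm Ai}(x)\quad(x\to+\infty),\qquad k=s_\infty\lim\xi_b ,$$

with $w\equiv0$ if $k=0$.

We use the known classification of these solutions [12]. There is exactly one for each real $k$. If $|k|<1$, it exists on the whole line and tends to zero as $x\to-\infty$. If $|k|>1$, it reaches a pole at a finite point, with $w\sim\pm(x-x_p)^{-1}$ as $x\downarrow x_p$.

Suppose $|k|<1$. Then $g^{2/3}E\to\mathcal E=(w_x^2-xw^2-w^4)/2$, and $\mathcal E_x=-w^2/2$. Hence $\mathcal E=o(|x|)$ as $x\to-\infty$. The limits of $E/J_s^2$ and $J/J_s$ are $4\mathcal E/x^2$ and $2w^2/|x|$, and both become arbitrarily small. So $b_u=1$ at some fixed negative $x$, for all large $g$.

Suppose $|k|>1$. Near the pole $w_x/w<0$, and Eq. (9) gives

$$g^{2/3}(2E+\theta-J_s^2)\to\ell=w_x^2-\Big(w^2+\frac x2\Big)^2+\frac{w_x}{2w},\qquad \ell_x=-\frac{w_x^2}{2w^2}.$$

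Therefore $\ell\to+\infty$ as $x\downarrow x_p$. At some fixed $x>x_p$ we thus have $\Lambda\ge g^{-2/3}\ge2M$, so $b_c=1$.

By monotonicity these values persist until $\tau_e$. The argument applies to every convergent sequence $\xi_b$, so it is uniform on compact sets that avoid $s_\infty|\xi_b|=1$. That exceptional set has zero limiting probability. Steps 2 and 3 and Lemma 2 now give

$$\liminf P\ge{\rm Prob}(s_\infty|\xi_0|>1),\qquad \liminf(1-P)\ge{\rm Prob}(s_\infty|\xi_0|<1),$$

uniformly in the observation time. This is Eq. (12).

*Step 5: the case $s_\infty=\infty$.* Put $d=2g-\tau_*$. Since $\ln(s/B)=\int_{\tau_*}^{2g}\kappa\,d\tau\le\frac23x(\tau_*)^{3/2}$, we have $x(\tau_*)\to\infty$. So Eq. (15) holds up to $\tau_*$, with right-hand side $o(1)$.

For $\xi_b$ bounded away from zero, Eq. (13) gives $J\ge c\,\xi_b^2R^2m^2/g$ in the second half of the window. It also gives $-C\sqrt{d/g}\le\theta(\tau_*)<0$.

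The value $|E(\tau_b)|$ is smaller than any power of $1/g$. Integrate $\dot E=J/2$ over the interval in which $R$ grows from $B/2$ to $B$, whose length is $o(d)$, and use $m^2/\kappa=2/(2g-\tau)$. This gives $E(\tau_*)\ge cB^2\xi_b^2/(gd)$. By Eq. (10),

$$\Lambda(\tau_*)\ge(cB|\xi_b|-C)\sqrt{d/g},$$

with $c$ and $C$ independent of $B$. Since $\sqrt{d/g}\ge g^{-2/3}$, we have $b_c=1$ whenever $|\xi_b|>C'/B$. Steps 2 and 3 and Lemma 2 give $\liminf P\ge{\rm Prob}(|\xi_0|>C'/B)$. Letting $B\to\infty$ proves Eq. (12), and with it the Theorem. ∎

In summary, capture into parametric autoresonance is decided by one amplified quadrature of the initial state, and the boundary between the two outcomes is the Hastings–McLeod solution $|k|=1$. This yields the capture probability and its threshold without fitted parameters, proves the quantum saturation, and predicts shoulders for Fock states. The outcome is permanent despite tunneling. The Theorem is asymptotic and gives no convergence rate, although Eq. (5) lies within about 6% of the published values quoted above. The crossover to ladder climbing at $P_2\sim1$ remains open.
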